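\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\re{\mathop{\rm Re}}
\def\im{\mathop{\rm Im}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title{Exact convergence rates and optimal frequencies for the oscillator-basis method in stationary and time-dependent quantum mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The spectrum and the dynamics of a particle in a polynomial potential are often calculated by diagonalizing an $N\times N$ matrix in an oscillator basis whose frequency minimizes the trace. We determine the exact asymptotic accuracy of this method, with matching upper and lower bounds, for every confining polynomial of degree $2k\ge4$. With the best frequency, which we give in closed form, the error of each energy level is $[\tan\frac{\pi(k-1)}{4(k+1)}]^{N+o(N)}$. The trace condition attains this rate for quartic potentials and for no higher degree, and the factor by which its exponent falls short is unbounded in $k$. We also find a sharp energy threshold below which all levels are exponentially accurate and above which the errors diverge. For a Gaussian initial state the error of the time-dependent wave function is $\exp[-(c+o(1))N^{2/(k+1)}]$ up to times $e^{o(N)}$. We calculate $c$ and the frequency that maximizes it.
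\end{abstract}

\section{Introduction}

We calculate how fast the Rayleigh--Ritz method in a harmonic oscillator basis converges for the Hamiltonian
\begin{equation}\label{H}
H=\tfrac12p^2+V(x),\qquad V(x)=gx^{2k}+\mbox{lower powers},
\end{equation}
where $V$ is real, $g>0$ and $k\ge2$. The potential may be asymmetric and may have several wells. The speed of convergence depends strongly on the frequency $\Omega$ of the basis, and our aim is to find the best value of $\Omega$, both for the spectrum and for the time development.

A widely used prescription, going back to Quick and Miller~\cite{QM} and Okopi\'nska~\cite{Ok}, applies the principle of minimal sensitivity (PMS)~\cite{PMS} to the trace of the truncated matrix. Amore, Aranda, Fern\'andez and Jones~\cite{AAFJ} added a shift of the origin and used the resulting eigenvectors to solve the time-dependent Schr\"odinger equation. They observed numerically that the energies converge exponentially and that the evolution stays accurate for long times. Ko\'scik and Okopi\'nska~\cite{KO} found good convergence for other potentials, and regard the lowest $N/2$ levels as reliable. The evidence in both papers is numerical.

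The closest analytical work is that of Hill~\cite{Hill}, who obtained an optimal scale parameter for the quartic oscillator from an asymptotic expansion. We rely on the account of it in~\cite{KO}, where its extension to other systems is described as problematic, and we claim no priority for the low levels of the quartic oscillator. Steepest descent and contour integrals were applied to Hermite coefficients by Boyd~\cite{Boyd} and by Wang and Zhang~\cite{WZ}. Hu and Yu~\cite{HY1,HY2} proved general upper bounds for scaled Hermite approximation, which give geometric convergence for functions such as $e^{-x^{2n}}$. These bounds contain a fixed term $e^{-N/16}$ or $e^{-N/24}$ and do not determine the true rate. For the dynamics, Lemm and Siebert~\cite{LS} have obtained upper bounds that decrease like $e^{-c\sqrt N}$ in the oscillator cutoff, in the harder setting of the lattice $\phi^4$ model. Finally, it is a familiar guiding idea that a basis should cover the classically allowed region of phase space~\cite{DH,PL}.

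Here we prove three results for all the potentials (\ref{H}), each with upper and lower bounds. The first, Eqs.~(\ref{below}) and (\ref{above}), identifies the part of the computed spectrum that is accurate. The second, Eqs.~(\ref{rate}) and (\ref{best}), gives the exact exponential rate for each level and its optimum over all frequencies. The third, Eq.~(\ref{dyn}), gives the exact leading exponent of the error in the time development of a Gaussian. They lead to two explicit frequencies,
\begin{equation}\label{freq}
\Omega_*=(2g)^{\frac1{k+1}}\left(\frac{N}{\cos\frac{\pi}{k+1}}\right)^{\frac{k-1}{k+1}},
\qquad
\Omega_d=\left(2kgN^{k-1}\right)^{\frac1{k+1}} .
\end{equation}
The first is optimal for individual levels. The second is optimal for the number of accurate levels and for the dynamics. For $k=2$ both agree asymptotically with the PMS frequency, while for every $k\ge3$ each is strictly better than the PMS for its purpose.

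Section~\ref{spectrum} treats the spectrum, first in general and then for particular degrees. Section~\ref{time} treats the time development, including the slow roll potential, and Section~\ref{concl} contains our conclusions.

\section{Energy Spectrum}\label{spectrum}

\subsection{The Method}

Let $E_0<E_1<\dots$ be the eigenvalues of $H$ and $\psi_n$ its real normalized eigenfunctions. The basis is
\[
\phi_j(x)=\Omega^{1/4}h_j\big(\sqrt\Omega\,(x-\sigma)\big),
\]
where the $h_j$ are the normalized Hermite functions. We write $P$ for the projector on $\phi_0,\dots,\phi_{N-1}$ and $Q=1-P$. The approximate energies $E_n^{(N)}\ge E_n$, $n<N$, are the eigenvalues of the matrix $PHP$. The letters $C$ and $c$ denote positive constants independent of $N$, and inequalities involving them are meant for large $N$.

\subsubsection{Scaled variables}

We replace $\Omega$ by the parameter $\lambda_N>0$ defined by
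\begin{equation}\label{lambda}
\Omega^{k+1}=\frac{2^kgN^{k-1}}{\lambda_N^2}.
\end{equation}
Throughout we put $\ell=N^{1/(k+1)}$ and assume that $\sigma=o(\ell)$. This covers every fixed shift and, as we show below, the PMS shift. A sequence of bases has \emph{type} $\lambda\in[0,\infty]$ if $\lambda_N\to\lambda$, where $N$ may run through a subsequence of the integers. Unless stated otherwise, $0<\lambda<\infty$.

Let $L=\sqrt{2N/\Omega}$, $y=(x-\sigma)/L$ and $q=p/(\Omega L)$. Then $[y,q]=i/(2N)$, the annihilation operator of the basis is $a=\sqrt N(y+iq)$, and $P$ is the spectral projector on $y^2+q^2<1$. Moreover $\sqrt{2g}\,L^{k+1}=2N\lambda_N$ and
\begin{equation}\label{scaled}
H=N\Omega\,[\,q^2+W_N(y)\,],\qquad W_N(y)\to\lambda^2y^{2k},
\end{equation}
where the polynomials converge coefficient by coefficient. In particular $H_{ij}=0$ for $|i-j|>2k$, and $|H_{ij}|\le CN\Omega$ for $i,j\le N+2k$.

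\subsubsection{The trace condition}

We first find the type of the basis that minimizes ${\cal T}_N=\sum_{j<N}H_{jj}$. The averages $N^{-1}\sum_{j<N}(y^r)_{jj}$ tend to the moments of the density $\frac2\pi\sqrt{1-y^2}$. The moment of order $2k$ is $M=\binom{2k}{k}4^{-k}/(k+1)$. With $L=A\ell$ and $\sigma=B\ell$ we have, locally uniformly,
\[
\frac{{\cal T}_N}{N\ell^{2k}}\to\frac1{2A^2}+\frac{2g}{\pi}\int_{-1}^1(B+Ay)^{2k}\sqrt{1-y^2}\,dy .
\]
Since $V\ge gx^{2k}/2-C$, Jensen's inequality bounds the left side below by $1/(2A^2)+\frac g2(B^2+A^2/4)^k-o(1)$. The minimizers therefore converge to the unique minimizer of the limit, which has $B=0$ and $2gA^{2k+2}=1/(kM)$. As $2gA^{2k+2}=4\lambda_N^2$, the PMS basis has $\sigma=o(\ell)$ and type $\lambda_T$, where
\begin{equation}\label{lT}
\lambda_T^2=\frac{4^{k-1}(k+1)}{k\binom{2k}{k}} .
\end{equation}

\subsubsection{Classical asymptotic formulas}

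We shall use three standard results. The first concerns equations with polynomial coefficients~\cite{Sibuya}. For fixed $n$, as $x\to\infty$ in any closed subsector of $|\arg x|<3\pi/(2k+2)$,
\begin{equation}\label{sib}
\psi_n(\pm x)=C_\pm x^{\gamma_\pm}e^{-S_\pm(x)}(1+o(1)).
\end{equation}
Here $C_\pm\neq0$ and $\gamma_\pm$ are real, and $S_\pm$ are real polynomials with leading term $\sqrt{2g}\,x^{k+1}/(k+1)$. The function $\psi_n$ is entire and, uniformly in all directions,
\begin{equation}\label{growth}
\log|\psi_n(x)|\le(1+o(1))\frac{\sqrt{2g}}{k+1}|x|^{k+1}.
\end{equation}

The second concerns Hermite functions. Put $\nu=2N+1$. For real $z$ one has $h_N(\sqrt\nu z)=2\re\chi_N(z)$, where
\[
\chi_N(z)=\frac{(-i)^N2^{N/2}}{\pi^{3/4}\sqrt{N!}}\,e^{\nu z^2/2}\int_0^\infty t^Ne^{-t^2+2i\sqrt\nu zt}\,dt
\]
is a parabolic cylinder function. It is entire and satisfies $\chi_N(-\bar z)=(-1)^N\overline{\chi_N(z)}$. Uniformly on compact subsets of $\{\im z\ge0,\ z\ne\pm1\}$ one has~\cite{Olver}
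\begin{equation}\label{olver}
\chi_N(z)=\frac{i\,e^{\nu\xi(z)}\,(1+o(1))}{\sqrt{2\pi}\,\nu^{1/4}(z^2-1)^{1/4}},
\qquad \xi(z)=\int_1^z\sqrt{t^2-1}\,dt .
\end{equation}
The roots are positive for $z>1$ and are continued through the upper half-plane.

The third is the Bohr--Sommerfeld rule~\cite{HR,Fed}: the area of the region $p^2/2+V(x)\le E_n$ is $2\pi(n+\frac12)+o(1)$ as $n\to\infty$. Hence there are $O(E^{(k+1)/2k})$ levels below $E$. Since the classical period tends to zero at high energy, it also follows that $E_{n+1}-E_n\to\infty$.

\subsection{The accurate part of the spectrum}\label{thr}

The basis covers the unit disc of the $(y,q)$ plane. The largest limiting classical orbit that fits in this disc has energy
\begin{equation}\label{Ec}
E_c=N\Omega\,b(\lambda),\qquad b(\lambda)=\min_{y^2+q^2=1}\,(q^2+\lambda^2y^{2k}).
\end{equation}
Note that $E_c$ is of order $\ell^{2k}$. We shall prove that for every $0<\epsilon<1$ there is a $c>0$ such that, uniformly in $n<N$,
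\begin{align}
E_n^{(N)}-E_n&\le e^{-cN} &&\mbox{if } E_n\le(1-\epsilon)E_c,\label{below}\\
E_n^{(N)}-E_n&\ge c\,(E_{n+1}-E_n)\to\infty &&\mbox{if } E_n\ge(1+\epsilon)E_c.\label{above}
\end{align}

\subsubsection{Levels below the threshold}

We begin by showing that there is a $\delta>0$ such that
\begin{equation}\label{coerc}
\la f,Hf\ra\ge(1-\epsilon/2)E_c\|f\|^2
\end{equation}
for every Schwartz function $f=\sum f_j\phi_j$ with $f_j=0$ for $j<(1-\delta)N$.

Take $\|f\|=1$ and let $m_f$ be the Husimi (coherent state) probability measure of $f$ in the $(y,q)$ plane. Its marginals are the distributions of $y$ and $q$ convolved with Gaussians of variance $1/(4N)$. Therefore
\[
\la f,Hf\ra=N\Omega\int[q^2+\widetilde W_N(y)]\,dm_f ,
\]
where $\widetilde W_N$ is a polynomial of degree $2k$ with the same limit as $W_N$. The integrand is at least $(1-o(1))(q^2+\lambda^2y^{2k})-o(1)$ everywhere. The measure of a disc is
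\begin{equation}\label{husimi}
m_f(y^2+q^2<s)=\sum_j|f_j|^2\int_0^{sN}\frac{t^je^{-t}}{j!}\,dt .
\end{equation}
For $s=1-2\delta$ this tends to zero uniformly in $f$, by Chebyshev's inequality. Outside that disc $q^2+\lambda^2y^{2k}\ge(1-2\delta)^kb(\lambda)$, and (\ref{coerc}) follows for small $\delta$.

Now let $E_n\le(1-\epsilon)E_c$ and $c_j=\la\phi_j,\psi_n\ra$. Following the idea of Combes and Thomas~\cite{CT}, we introduce an exponential weight, here in the index $j$. Let $w$ be the diagonal operator with entries
\[
w_j=e^{\kappa d_j}-1,\qquad d_j=\min\{\max\{j-(1-\delta)N,0\},\delta N\},
\]
where $0<\kappa\le1$. The eigenvalue equation gives
\[
\la w\psi_n,(H-E_n)w\psi_n\ra=-\tfrac12\sum_{i,j}H_{ij}(w_i-w_j)^2c_ic_j .
\]
By (\ref{coerc}) the left side is at least $\frac\epsilon2E_c\|w\psi_n\|^2$. On the right only terms with $|i-j|\le2k$ and $i,j\le N+2k$ occur, and for these $|w_i-w_j|\le C\kappa\min(w_i+1,w_j+1)$. The right side is thus at most $C\kappa^2N\Omega(\|w\psi_n\|^2+1)$. For a small fixed $\kappa$ we obtain $\|w\psi_n\|\le1$. In particular the coefficients at the border of the matrix satisfy
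\begin{equation}\label{border}
\beta_n^2\equiv\sum_{j=N-2k}^{N+2k-1}c_j^2\le e^{-cN}.
\end{equation}

These few coefficients control the whole error. Indeed
\[
\la Q\psi_n,(H-E_n)Q\psi_n\ra=-\la Q\psi_n,HP\psi_n\ra\le CN\Omega\beta_n^2,
\]
and $(PHP-E_n)P\psi_n=-PHQ\psi_n$. Using (\ref{coerc}) in the first relation we get
\begin{equation}\label{quasi}
\|Q\psi_n\|\le C\beta_n,\qquad \|(PHP-E_n)P\psi_n\|\le CN\Omega\beta_n .
\end{equation}
For a unit vector $f$ in the span of $\psi_0,\dots,\psi_n$ we write
\[
\la Pf,(H-E_n)Pf\ra=\la f,(H-E_n)f\ra-\la Qf,Q(H-E_n)f\ra-\la Pf,HQf\ra .
\]
The first term is not positive. The vector $(H-E_n)f$ lies in the same span and has norm at most $CN\Omega$, so the other two terms are bounded by $CN\Omega\sum_{m\le n}\beta_m^2$. Since $n=O(N)$, Eqs.~(\ref{border}) and (\ref{quasi}) also give $\|Pf\|^2\ge1/2$. The min--max principle yields
\begin{equation}\label{upper}
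E_n^{(N)}-E_n\le CN\Omega\sum_{m\le n}\beta_m^2 ,
\end{equation}
which proves (\ref{below}).

\subsubsection{Levels above the threshold}

For any basis and any $n<N$, choose a unit vector $f$ in the span of the first $n+1$ eigenvectors of the matrix that is orthogonal to $\psi_0,\dots,\psi_{n-1}$. Then
\[
E_n^{(N)}-E_n\ge\la f,(H-E_n)f\ra\ge(E_{n+1}-E_n)(1-|\la f,\psi_n\ra|^2).
\]
As $|\la f,\psi_n\ra|\le\|P\psi_n\|$, we have
\begin{equation}\label{lower}
E_n^{(N)}-E_n\ge(E_{n+1}-E_n)\|Q\psi_n\|^2 .
\end{equation}
For $n<N$ we also know that $E_n\le\|PHP\|\le CE_c$. Equation (\ref{above}) therefore follows if we show that, for every fixed $K$,
\begin{equation}\label{leak}
\|Q\psi_n\|\ge c\qquad\mbox{when }(1+\epsilon)E_c\le E_n\le KE_c .
\end{equation}

Suppose instead that along a subsequence $\|Q\psi_n\|\to0$ and $E_n/(N\Omega)\to b'>b(\lambda)$. The Husimi measures of $\psi_n$ and $P\psi_n$ then differ by $o(1)$ in total variation. By (\ref{husimi}), a further subsequence converges to a probability measure $m$ on the closed unit disc. This is a semiclassical measure of the $\psi_n$, with Planck constant $1/(2N)$.

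Such a measure is supported on the energy curve $q^2+\lambda^2y^{2k}=b'$ and is invariant under the classical flow~\cite[Ch.~5]{Zw}. These two facts are the limits of $\la\psi_n,O(H-E_n)\psi_n\ra=0$ and $\la\psi_n,[H,O]\psi_n\ra=0$, where $O$ quantizes a smooth function of compact support, and the convergence in (\ref{scaled}) suffices for taking the limits. The curve is a single periodic orbit, so all of it lies in the support of $m$. But it leaves the disc, because $b'>b(\lambda)$. This contradiction proves (\ref{leak}).

The argument also covers bases of type $0$ or $\infty$. In these cases we use the variables $y,q$ belonging to $\lambda_N=1$. For unit vectors in the range of $P$ one has $\la y^2\ra\to0$ or $\la q^2\ra\to0$ respectively. The disc is thus replaced by a line, which contains no orbit of positive energy. Hence, for every $\epsilon>0$ and $K$,
\begin{equation}\label{leak2}
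\|Q\psi_n\|\ge c\quad\mbox{when }\epsilon\ell^{2k}\le E_n\le K\ell^{2k}\qquad(\lambda=0,\infty),
\end{equation}
and only $o(N)$ levels are accurate.

\subsubsection{The highest threshold}

If $k\lambda^2\le1$ then $b=\lambda^2$, and $E_c\propto\lambda^{-2/(k+1)}b$ increases with $\lambda$. If $k\lambda^2\ge1$, the minimum in (\ref{Ec}) lies at $y^2=s=(k\lambda^2)^{-1/(k-1)}$, so that
\[
b=1-\frac{k-1}{k}\,s,\qquad E_c\propto s^{\frac{k-1}{k+1}}\Big(1-\frac{k-1}{k}\,s\Big).
\]
The unique maximum is at $s=1/2$, that is, at
\begin{equation}\label{ld}
\lambda_d^2=\frac{2^{k-1}}{k},\qquad b(\lambda_d)=\frac{k+1}{2k}.
\end{equation}
This gives the frequency $\Omega_d$ of Eq.~(\ref{freq}). By the Bohr--Sommerfeld rule the number of levels below $E_c$ is $F(\lambda)N+o(N)$, where $F$ is the fraction of the disc enclosed by the inscribed orbit. Its largest value is
\begin{equation}\label{frac}
F(\lambda_d)=\frac2\pi\sqrt{\frac{k+1}{k}}\,(k+1)^{\frac1{2k}}\int_0^1\sqrt{1-t^{2k}}\,dt .
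\end{equation}

\subsection{The rate of convergence}

We now fix $n$. According to (\ref{upper}) and (\ref{lower}) we need only the coefficients $c_j$ with $j=N+O(1)$. By (\ref{sib}) and (\ref{olver}) they are integrals of a function that behaves like $e^{-\nu\Phi(z)}$, where
\[
\Phi(z)=\frac{\lambda z^{k+1}}{k+1}-\xi(z).
\]
We locate the saddle point, construct a contour through it, and then estimate the integrals from both sides.

\subsubsection{The saddle point}

Let $\Sigma$ be the closed sector $0\le\arg z\le\pi/(k+1)$. The critical points of $\Phi$ solve
\begin{equation}\label{saddle}
\lambda z^k=\sqrt{z^2-1},
\end{equation}
and they are non-degenerate unless $z^2=k/(k-1)$. On $z>1$ the function $(z^2-1)/z^{2k}$ has a single maximum, equal to $\lambda_c^2=(k-1)^{k-1}/k^k$. There are therefore two, one or no positive solutions according as $\lambda<\lambda_c$, $\lambda=\lambda_c$ or $\lambda>\lambda_c$.

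Consider next a solution in $\Sigma$ with $\arg z=\varphi/2>0$. Since $\sqrt{z^2-1}$ lies in the open first quadrant, $\arg(z^2-1)=k\varphi<\pi$. The sine rule in the triangle with vertices $0,1,z^2$ gives
\begin{equation}\label{param}
|z|^2=\frac{\sin k\varphi}{\sin(k-1)\varphi},\qquad
\lambda^2=\frac{\sin\varphi\,\sin^{k-1}(k-1)\varphi}{\sin^kk\varphi},\qquad 0<\varphi<\frac\pi k ,
\end{equation}
and conversely each such $\varphi$ gives a solution. (This parametrization is known from the Fuss--Catalan distributions~\cite{Neu}.) With $A=\cot\varphi$ and $B=\cot(k-1)\varphi$ we have $A+B>0$ and
\[
\frac{d\log\lambda^2}{d\varphi}=A+(k-1)^2B-k^2\frac{AB-1}{A+B}=\frac{[A-(k-1)B]^2+k^2}{A+B}>0 .
\]
Thus $\lambda$ increases from $\lambda_c$ to $\infty$. There is exactly one non-real critical point in $\Sigma$ when $\lambda>\lambda_c$, and none otherwise.

We denote by $z_0$ this point if $\lambda>\lambda_c$, and the smallest positive solution if $\lambda\le\lambda_c$. It depends continuously on $\lambda$. Write $z_0=\cosh u$ with $\re u>0$ and $0\le\im u<\pi/2$. Then $\xi(z_0)=\frac14\sinh2u-\frac12u$ and $\lambda z_0^{k+1}=\frac12\sinh2u$. We define
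\begin{equation}\label{R}
R(\lambda)=4\re\Phi(z_0)=\re\Big(2u-\frac{k-1}{k+1}\sinh2u\Big).
\end{equation}
Because $\Phi'(z_0)=0$,
\begin{equation}\label{Rprime}
R'(\lambda)=\frac4{k+1}\re z_0^{k+1}\qquad(\lambda\ne\lambda_c).
\end{equation}
Hence $R$ increases strictly until $\varphi=\pi/(k+1)$ and decreases strictly afterwards. It tends to zero as $\lambda\to0$, when $z_0\to1$, and as $\lambda\to\infty$, when $z_0\to0$. In particular $R>0$.

\subsubsection{The contour}

We follow the curves of steepest ascent of $\re\Phi$ that leave $z_0$ into the interior of $\Sigma\cap\{|z|\le\rho\}$, with $\rho$ large. On them $\im\Phi$ is constant and $\re\Phi>0$. They cannot end at a critical point, since the only other one is the second real solution for $\lambda<\lambda_c$, where $\Phi$ is smaller than at $z_0$. They therefore reach the boundary. We note that
\begin{equation}\label{pos}
\im\big(z\sqrt{z^2-1}\big)>0\qquad\mbox{for }0<\arg z<\pi/2,
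\end{equation}
and examine the parts of the boundary in turn.

\begin{enumerate}
\item[(i)] On $[0,1)$ the direction of ascent $\overline{\Phi'}$ has imaginary part $\sqrt{1-z^2}>0$. No curve arrives there from above.
\item[(ii)] On $[1,\infty)$ we have $\im\Phi=0$. Near a non-critical point of this interval, including $z=1$, we have $\re\Phi'\neq0$, so that $\im\Phi\ne0$ just above the axis. No curve arrives there either.
\item[(iii)] On the ray $\arg z=\pi/(k+1)$ we have $\im\Phi=-\im\xi$, which is strictly monotonic by (\ref{pos}). There is at most one possible end point on the ray.
\item[(iv)] On the arc $z=\rho e^{i\theta}$ we have $\Phi=\frac{\lambda\rho^{k+1}}{k+1}(e^{i(k+1)\theta}+o(1))$ as $\rho\to\infty$, and this may be differentiated in $\theta$. At most one point of the arc has $\im\Phi=\im\Phi(z_0)$ and $\re\Phi>0$. It lies at $\theta=o(1)$, and $\re\Phi$ is large between it and the real axis.
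\end{enumerate}

If $\lambda>\lambda_c$, two curves leave $z_0$, and they cannot meet at a regular point. Hence one ends on the ray and the other on the arc. We continue the latter along the arc down to the real point $Y=\rho$.

If $\lambda\le\lambda_c$, a curve with $\im\Phi=0$ leaves $z_0$ into the upper half-plane. It does so vertically when $\lambda<\lambda_c$, since then $\Phi''(z_0)<0$. At $\lambda_c$ it exists because there are at least three equally spaced directions of ascent. Its only possible end point on the arc is $z=\rho$, which (ii) excludes, so it ends on the ray. In this case we put $Y=z_0$.

In both cases we have a path in $\Sigma$ from a point $z_1$ of the ray to a real point $Y>1$. It avoids $0$ and $1$, and on it $\re\Phi$ attains its minimum $R/4$ only at $z_0$. Since $\xi(Y)>0$,
\begin{equation}\label{endY}
\frac{\lambda Y^{k+1}}{k+1}>\frac R4 .
\end{equation}
We join $z_1$ to the imaginary axis along the circle $|z|=|z_1|$. By (\ref{pos}), $\re\xi$ decreases along this arc, so that on it
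\begin{equation}\label{arc}
-\frac{\lambda|z|^{k+1}}{k+1}-\re\xi(z)\ge\re\Phi(z_1)>\frac R4 .
\end{equation}
Adding the mirror image under $z\to-\bar z$ we obtain a contour $\Gamma$ from $-Y$ to $Y$.

\subsubsection{The border coefficients}

A single coefficient can be accidentally small, because several saddle points contribute to it. We therefore consider together the four integrals
\[
I_r=\int_{-\infty}^\infty z^r\,\psi_n(x)\,h_N(\sqrt\nu z)\,dz,\qquad x=\sigma+z\sqrt{\nu/\Omega},\qquad r=0,1,2,3 .
\]
Up to a factor $e^{o(N)}$, $I_0$ is $c_N$. By the Hermite recurrence, $I_r$ is a combination of $c_{N-r},\dots,c_{N+r}$ with coefficients bounded by a power of $N$.

By (\ref{sib}), (\ref{endY}) and $|h_N|\le1$, the region $|z|>Y$ contributes $O(e^{-N(R/2+c)})$. The rest equals $2\re\int_\Gamma z^r\psi_n\chi_N\,dz$. The circular part of $\Gamma$ between $-\bar z_1$ and $z_1$ also contributes $O(e^{-N(R/2+c)})$, by (\ref{growth}), (\ref{olver}) and (\ref{arc}). On the part in $\Sigma$, uniformly,
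\[
\psi_n\chi_N=iD_N\,z^{\gamma_+}(z^2-1)^{-1/4}e^{-\nu\Phi_N(z)}(1+o(1)),\qquad
\Phi_N(z)=\frac{S_+(x)}\nu-\xi(z).
\]
Here $D_N$ is real, $|D_N|=e^{o(N)}$, and $\Phi_N-\Phi$ is a real polynomial whose coefficients tend to zero. The mirror part has the same form, up to sign and conjugation, with $S_-$ in place of $S_+$. For every $\lambda$ we conclude that
\begin{equation}\label{cup}
|c_N|\le e^{-NR/2+o(N)}.
\end{equation}

Now let $\lambda\ne\lambda_c$. Then $\Phi_N$ has a non-degenerate critical point $z^{(N)}\to z_0$. In a small fixed neighbourhood of $z_0$ we replace the path by a straight segment through $z^{(N)}$, parallel to the tangent at $z_0$. For $\lambda<\lambda_c$ the point $z^{(N)}$ is real and replaces $Y$ as the end point. On the segment $\re[\Phi_N(z)-\Phi_N(z^{(N)})]\ge c|z-z^{(N)}|^2$, and on the rest of the path $\re\Phi_N\ge R/4+c$. Laplace's method, applied here and at the mirror point, gives
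\[
I_r=2\re\big[B_Nz_0^r+B_N'(-\bar z_0)^r\big]+o(|B_N|+|B'_N|),
\]
where $B_N$ and $B_N'$ do not depend on $r$ and both have modulus $e^{-NR/2+o(N)}$.

For $\lambda>\lambda_c$ the four points $\pm z_0,\pm\bar z_0$ are distinct. Inverting their Vandermonde matrix gives $\max_r|I_r|\ge c(|B_N|+|B'_N|)$. For $\lambda<\lambda_c$ the segment is vertical, so that $i\,dz$ is real, and $B_N$, $B'_N$ may be taken real. The same inequality then follows from $r=0,1$.

Changing $N$ by a fixed integer at fixed $\Omega$ and $\sigma$ does not change the type. Thus (\ref{cup}) gives $\beta_m^2\le e^{-NR+o(N)}$ for each $m\le n$. The lower bound, applied with $N+3$ in place of $N$, gives
\[
\|Q\psi_n\|^2\ge\sum_{j=N}^{N+6}c_j^2\ge e^{-NR-o(N)}\qquad(\lambda\neq\lambda_c).
\]
For $\lambda=\lambda_c$ we enlarge the basis to $\lceil(1+\delta)N\rceil$ functions. This can only decrease $\|Q\psi_n\|$, and it changes the type to $\lambda_c(1+\delta)^{(k-1)/2}$. Letting $\delta\to0$, we obtain the same lower bound for $\|Q\psi_n\|^2$ from the continuity of $R$.

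Inserting these estimates in (\ref{upper}) and (\ref{lower}) we have proved that, for every level $n$ and every type $0<\lambda<\infty$,
\begin{equation}\label{rate}
\lim_{N\to\infty}\frac1N\log\big(E_n^{(N)}-E_n\big)=-R(\lambda).
\end{equation}
The rate depends neither on $n$ nor on the lower powers in $V$.

\subsubsection{Very large and very small frequencies}

It remains to show that types $0$ and $\infty$ do not give exponential convergence. We put $Z=N(x-\sigma)/\ell$ for type $0$, where $L/\ell\to0$, and $Z=-\ell p$ for type $\infty$, where $\ell/L\to0$. In both cases $Z=\eta\,(a+a^\dagger)$ with $\eta=o(\sqrt N)$, after a phase has been absorbed in $a$. The operator $a$ maps the range of $P$ into itself with norm at most $\sqrt N$. For fixed $\delta>0$, normal ordering therefore gives
\[
\|e^{\delta Z}P\psi_n\|^2=e^{2\delta^2\eta^2}\|e^{2\delta\eta a}P\psi_n\|^2\le e^{2\delta^2\eta^2+4\delta|\eta|\sqrt N}=e^{o(N)}.
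\]
For the exact eigenfunction we have instead
\[
e^{c\delta^\alpha N}\le\|e^{\delta Z}\psi_n\|\le e^{C\delta^\alpha N},
\]
with $c$ and $C$ independent of $\delta$. For type $0$ this follows from (\ref{sib}) on the real axis, with $\alpha=(k+1)/k$. For type $\infty$ we have $e^{\delta Z}\psi_n(x)=\psi_n(x+i\delta\ell)$ and $\alpha=k+1$. The lower bound then comes from (\ref{sib}) where $\arg(x+i\delta\ell)$ is close to $\pi/(k+1)$. The upper bound comes from (\ref{growth}) for $|x|\le C\delta\ell$, and from the decay in (\ref{sib}) beyond.

Subtracting, we find $\|e^{\delta Z}Q\psi_n\|\ge1$ and $\|e^{2\delta Z}Q\psi_n\|\le e^{C\delta^\alpha N}$. The Schwarz inequality gives
\[
1\le\|e^{\delta Z}Q\psi_n\|^2\le\|Q\psi_n\|\,\|e^{2\delta Z}Q\psi_n\| .
\]
Since $\delta$ is arbitrary, (\ref{lower}) shows that
\begin{equation}\label{extreme}
E_n^{(N)}-E_n\ge e^{-o(N)}\qquad(\lambda=0,\infty).
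\end{equation}

\subsubsection{The optimal frequency}

By (\ref{Rprime}) the maximum of $R$ lies at $\varphi=\pi/(k+1)$. There $\sin k\varphi=\sin\varphi$ and $\sin(k-1)\varphi=\sin2\varphi$, so that (\ref{param}) gives
\begin{equation}\label{lstar}
\lambda_*^2=\Big(2\cos\frac\pi{k+1}\Big)^{k-1}.
\end{equation}
This corresponds to the frequency $\Omega_*$ of Eq.~(\ref{freq}). At this point $\sinh2u=2\lambda z_0^{k+1}$ is imaginary, whence $\im u=\pi/4$. It follows that $\tanh(\re u)=\tan(\arg z_0)=\tan\frac{\pi}{2k+2}$, and
\[
R(\lambda_*)=2\re u=\log\cot\frac{\pi(k-1)}{4(k+1)} .
\]
Every sequence of frequencies has a subsequence of some type in $[0,\infty]$. Equations (\ref{rate}) and (\ref{extreme}) therefore imply that, for every level and every sequence of shifts $\sigma=o(\ell)$,
\begin{equation}\label{best}
\lim_{N\to\infty}\Big[\inf_{\Omega>0}\big(E_n^{(N)}-E_n\big)\Big]^{1/N}=\tan\frac{\pi(k-1)}{4(k+1)} .
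\end{equation}
A sequence of frequencies attains this limit if and only if $\Omega/\Omega_*\to1$. Even a separate minimization of each eigenvalue over $\Omega$ cannot improve the exponent.

\subsection{Quartic single and double wells}

For $k=2$, Eqs.~(\ref{lT}), (\ref{ld}) and (\ref{lstar}) give $\lambda_T=\lambda_d=\lambda_*=1$, or $\Omega\sim(4gN)^{1/3}$. The PMS is thus asymptotically optimal for all the potentials studied in~\cite{AAFJ}, including the double well and the asymmetric well, and
\[
E_n^{(N)}-E_n=(2+\sqrt3)^{-N+o(N)} .
\]
This amounts to $0.572$ decimal digits per basis function, which is consistent with the $58$ digits reported in~\cite{AAFJ} for $N=100$. The threshold is $E_c=\frac34N\Omega$, and (\ref{frac}) gives $F\approx0.897$. Asymptotically, therefore, almost nine tenths of the eigenvalues of the matrix are exponentially accurate, and the remaining ones are not.

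\subsection{General anharmonic potentials}

The inequality $\binom{2k}k\ge4^k/(2\sqrt k)$ gives $\lambda_T^2\le(k+1)/(2\sqrt k)\le\sqrt k$. For $k\ge3$ the first bound is smaller than $\lambda_d^2$, and the second is smaller than $2^{(k-1)/2}\le\lambda_*^2$. The PMS frequency is then too large: $\Omega_*$ gives a strictly higher rate and $\Omega_d$ a strictly higher threshold.

For sextic potentials $\lambda_T^2=16/15$, $\lambda_d^2=4/3$ and $\lambda_*^2=2$. The gain here is small, since (\ref{R}) gives $R(\lambda_T)\approx0.865$ against $R(\lambda_*)=\log(1+\sqrt2)\approx0.881$.

The gain is, however, unbounded in the degree. At $\lambda=\lambda_T$ the number $\zeta=z_0^2$ satisfies
\[
|\zeta|\le\frac k{k-1},\qquad 0\le\arg\zeta<\frac\pi k,\qquad |\zeta-1|\le\sqrt k\,|\zeta|^k .
\]
If $|\zeta|<1-2(\log k)/k$, the last inequality would give $|\zeta-1|\le k^{-3/2}$, a contradiction. Hence $\sinh^2u=\zeta-1=O((\log k)/k)$. For small $u$, Eq.~(\ref{R}) gives $R=O(|u|/k+|u|^3)$. As $k\to\infty$ we therefore have
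\begin{equation}\label{largek}
R(\lambda_T)=O\Big(\Big(\frac{\log k}{k}\Big)^{3/2}\Big),\qquad R(\lambda_*)\sim\frac\pi k,\qquad \frac{R(\lambda_*)}{R(\lambda_T)}\to\infty .
\end{equation}
The number of accurate levels behaves similarly. Taking $y^2=1-2(\log k)/k$ in (\ref{Ec}) shows that $b(\lambda_T)\to0$, so that $F(\lambda_T)\le\frac4\pi\sqrt{b(\lambda_T)}\to0$. By contrast, (\ref{frac}) gives $F(\lambda_d)\to2/\pi$.

\section{Time development}\label{time}

\subsection{The Method of Stationary States}

Let $\Psi_0=\sum a_n\psi_n$ be a normalized initial state and $\Psi(t)=e^{-itH}\Psi_0$. Expanding in the eigenvectors of the matrix, as in~\cite{AAFJ}, gives the approximation $\Psi^{(N)}(t)=e^{-itPHP}P\Psi_0$. We fix any $T>0$ and take times $T_N$ with $T\le T_N\le e^{o(N)}$. The error and the energy tail of the initial state are
\[
\Delta_N=\sup_{0\le t\le T_N}\|\Psi(t)-\Psi^{(N)}(t)\|,\qquad
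\tau(E)=\Big(\sum_{E_n>E}|a_n|^2\Big)^{1/2}.
\]
We split $\Psi_0=\Psi_<+\Psi_>$ at the energy $(1-\epsilon)E_c$. Both evolutions are unitary, so $\Psi_>$ contributes at most $2\|\Psi_>\|$ to the error. For each of the $O(N)$ levels in $\Psi_<$, Duhamel's formula together with (\ref{border}) and (\ref{quasi}) gives
\[
\|e^{-itPHP}P\psi_n-e^{-itE_n}\psi_n\|\le C(1+tN\Omega)\beta_n\le e^{-cN}\qquad(0\le t\le T_N).
\]
Therefore
\begin{equation}\label{dup}
\Delta_N\le2\,\tau\big((1-\epsilon)E_c\big)+e^{-cN}.
\end{equation}

For a lower bound we note that $Q\Psi^{(N)}(t)=0$. The error at time $t$ is thus at least $\|Qe^{-itH}\Psi_>\|-e^{-cN}$. We use Ingham's inequality~\cite{Ing}: if the real numbers $\omega_n$ are separated by at least $4\pi/T$, then
\[
\frac1T\int_0^T\Big|\sum_nv_ne^{-i\omega_nt}\Big|^2dt\ge c\sum_n|v_n|^2
\]
with an absolute constant $c$. Since $E_{n+1}-E_n\to\infty$, it applies for large $N$ to the levels in $\Psi_>$. We take $v_n=a_n\la\phi_j,\psi_n\ra$ and sum over $j\ge N$, obtaining
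\begin{equation}\label{ing}
\sup_{0\le t\le T}\|Qe^{-itH}\Psi_>\|^2\ge c\sum_{E_n>(1-\epsilon)E_c}|a_n|^2\|Q\psi_n\|^2 .
\end{equation}
With (\ref{leak}) this gives
\begin{equation}\label{dlow}
\Delta_N\ge c\,\Big[\tau\big((1+\epsilon)E_c\big)^2-\tau(2E_c)^2\Big]^{1/2}-e^{-cN}.
\end{equation}
The error is thus governed by the weight of the initial state above the threshold.

\subsection{Gaussian initial states}

We take
\[
\Psi_0(x)=\Big(\frac\mu{2\pi}\Big)^{1/4}e^{-\mu(x-x_0)^2/4}
\]
and show that, as $E\to\infty$,
\begin{equation}\label{tail}
\tau(E)=\exp\Big[-\Big(\frac\mu4+o(1)\Big)X^2\Big],\qquad X=(E/g)^{1/2k}.
\end{equation}
A translation does not change $g$, so we may assume $x_0=0$.

For the upper bound we use $\tau(E)\le E^{-m}\|H^m\Psi_0\|$. We have $H^m\Psi_0=G_m\Psi_0$, where $G_m$ is the polynomial of degree $d=2km$ generated by
\[
G_0=1,\qquad G_{j+1}=\Big[-\frac12\Big(\frac d{dx}-\frac{\mu x}2\Big)^2+V\Big]G_j .
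\]
Put $\varrho^2=2d/(e\mu)$ and give a polynomial $\sum v_ix^i$ the norm $\sum|v_i|\varrho^i$. Multiplication by $x$ has norm $\varrho$. On polynomials of degree at most $d$, differentiation has norm at most $d/\varrho=O(\varrho)$. As $k\ge2$, each of the $m$ steps increases the norm by a factor of at most $g\varrho^{2k}(1+C/\varrho)$. Consequently
\[
|G_m(x)|\le g^me^{o(d)}(\varrho^d+|x|^d).
\]
Since $\|x^d\Psi_0\|^2=(2d-1)!!/\mu^d=\varrho^{2d}e^{o(d)}$, we obtain $\tau(E)\le(\varrho/X)^de^{o(d)}$. The choice $d=\mu X^2/2+O(1)$ gives the upper bound in (\ref{tail}).

For the lower bound let $E_n\le E$. On $x\ge(1+\epsilon)X$ we have $2(V-E_n)\ge c^2X^{2k}$. Comparison of decaying solutions then gives $|\psi_n(x+s)|\le e^{-cX^ks}|\psi_n(x)|$ there for $s\ge0$. The norm of $\psi_n$ on the half-line $J=[(1+2\epsilon)X,\infty)$ is thus at most $e^{-c\epsilon X^{k+1}}$. There are $O(X^{k+1})$ such levels, so
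\[
\tau(E)\ge\|\Psi_0\|_{L^2(J)}-CX^{k+1}e^{-c\epsilon X^{k+1}}
=\exp\Big[-\Big(\frac\mu4(1+2\epsilon)^2+o(1)\Big)X^2\Big].
\]
As $\epsilon$ is arbitrary, (\ref{tail}) is proved.

We insert (\ref{tail}) in (\ref{dup}) and (\ref{dlow}). The terms $e^{-cN}$ are negligible, because $E_c^{1/k}$ is of order $N^{2/(k+1)}=o(N)$, and so is $\tau(2E_c)$. Letting $\epsilon\to0$ we find, for every type $0<\lambda<\infty$ and all $T\le T_N\le e^{o(N)}$,
\begin{equation}\label{dyn}
\Delta_N=\exp\Big[-\Big(\frac\mu4+o(1)\Big)\Big(\frac{N\Omega\,b(\lambda)}{g}\Big)^{1/k}\Big].
\end{equation}
The leading exponent is the same for a fixed time interval as for one of length $e^{o(N)}$. It is largest when the threshold is highest, that is, for $\Omega\sim\Omega_d$, and then
\begin{equation}\label{dynbest}
\log\Delta_N\sim-\frac\mu4\,(k+1)^{1/k}\Big(\frac{N^2}{2kg}\Big)^{\frac1{k+1}} .
\end{equation}

Bases of type $0$ or $\infty$, which include every fixed frequency, do worse as soon as $T\ge4\pi/\min_n(E_{n+1}-E_n)$. For such $T$, Ingham's inequality gives (\ref{ing}) for the whole state $\Psi_0$, with the sum over all levels. Equations (\ref{leak2}) and (\ref{tail}) then yield $\Delta_N\ge\exp[-o(N^{2/(k+1)})]$. On these time intervals (\ref{dynbest}) is therefore optimal among all sequences of frequencies.

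\subsection{Slow roll inflation}

The slow roll potential used in~\cite{AAFJ} is $V=-\frac12m^2x^2+gx^4$, with $g=1/2400$ and $m=1/(2\sqrt6)$. Since $k=2$, the PMS basis has the optimal type. For both the centred and the shifted Gaussians considered there, Eq.~(\ref{dynbest}) gives
\[
\log\Delta_N\sim-\frac{\sqrt3\,\mu}{4}\,(600N^2)^{1/3}.
\]
For $\mu=m$ this is about $-0.75\,N^{2/3}$. This establishes convergence over long times, for which~\cite{AAFJ} gave numerical evidence. It also shows that the time-dependent wave function does not share the geometric convergence of the energies.

\section{Conclusions}\label{concl}

We have obtained the exact leading exponents of the errors of the oscillator-basis method for all confining polynomial potentials of degree at least four in one dimension. For a fixed level the exponent is set by one saddle point and its mirror images. For the number of accurate levels and for the evolution of a Gaussian, the decisive quantity is the largest classical orbit covered by the basis. The two optimizations lead to the frequencies (\ref{freq}), which depend only on the leading term of the potential. For quartic potentials both agree with the trace condition, which explains its success there. For every higher degree they improve on it at no extra cost.

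The results are asymptotic in $N$ for a fixed potential and for shifts $\sigma=o(N^{1/(k+1)})$. We have not determined the subleading factors. These depend on the level and on the lower powers in the potential, and they may matter at moderate $N$, particularly for deep wells. Nor have we compared the oscillator basis with other bases.

\end{document}
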